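\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\trans}{\mathsf{T}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Linear stability of complex-balanced equilibria \\
in generalized mass-action systems: \\ a short proof via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a generalized mass-action system, a complex-balanced equilibrium may be unstable
and may coexist with steady states that are not complex-balanced.
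M\"uller and Regensburger found sign-vector conditions that exclude such steady states
and make the negative of the (reduced) Jacobian matrix a $P$-matrix.
For planar systems and for sign-symmetric Jacobian matrices, linear stability follows.

In this work, we give a short, self-contained proof of these results under the original hypotheses.
It rests on one inequality for Laplacian matrices with zero row and column sums,
obtained by summing the tangent inequality of a convex function over the edges of the graph.
No decomposition of the Laplacian, no auxiliary graph, and no approximation at the boundary of an orthant is needed.

\smallskip \noindent
{\bf Keywords:}
reaction networks, generalized mass-action kinetics, complex balance,
sign vectors, $P$-matrix, convexity
\end{abstract}


\section{Introduction}

Reaction networks give rise to dynamical systems whose rate constants are rarely known,
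so one looks for properties that do not depend on them.
For mass-action kinetics, the model result is due to Horn and Jackson~\cite{HJ}:
once there is a positive complex-balanced equilibrium (CBE),
all positive steady states are CBE, and each is asymptotically stable in its stoichiometric class.
For generalized mass-action kinetics~\cite{MR14},
the exponents in the rate laws are chosen independently of the stoichiometry,
and both conclusions can fail.
Boros, M\"uller, and Regensburger~\cite{BMR} gave necessary conditions for linear stability in this setting.

Sufficient conditions were found by M\"uller and Regensburger~\cite{MR}.
Their central result says that, under a sign-vector condition,
the negative of the (reduced) Jacobian matrix of every CBE is a $P$-matrix.
Stability then follows from theorems of Carlson~\cite{Carlson} and Cross~\cite{Cross}.
Their proof, the only one we know of, has several stages.
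The Laplacian matrix is scaled by the tree constants
and factored through a ``core matrix'', which is nonnegative for chain graphs~\cite{Mueller}.
A suitable chain graph is constructed by refining two total preorders on the vertices.
Finally, a criterion of Fiedler and Pt\'ak~\cite{FP} is verified in two cases,
one of which requires a limit towards the boundary of an orthant.

In this work, we replace these stages by two observations.
First, the sign conditions provide two vectors indexed by the vertices,
one of which is a monotone function of the other on every component.
An antiderivative of this function is convex,
and its increments cancel when they are summed against a balanced flow.
This gives a strict inequality (Lemma~\ref{lem:key}).
Second, applied to an eigenvector of a principal submatrix,
the inequality shows at once that the eigenvalue, if real, is positive.
Here, the boundary of an orthant needs no special treatment.

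The tools are classical.
Summing a tangent inequality against a balanced flow is the standard route to the Horn--Jackson theorem,
where the convex function is the exponential.
Our argument is modeled on the version by Rao, van der Schaft, and Jayawardhana~\cite[Lemma~4.2]{RSJ}.
For general monotone functions, the non-strict form of Lemma~\ref{lem:key}
goes back to the rearrangement inequalities of Willems and Brockett~\cite{WB} in control theory.
The description of $P$-matrices by real eigenvalues is in~\cite{FP}.
Our contribution is to show that, with the convex function adapted to the given pair of vectors,
these tools yield the theorems of~\cite{MR} in a few lines.

\paragraph*{Organization of the work.}
Section~\ref{sec:gmas} fixes the setting and proves the inequality.
In Section~\ref{sec:main}, we deduce the non-existence of other steady states (Theorem~7 in~\cite{MR}),
the $P$-matrix property (Propositions~14 and~19),
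and linear stability (Theorems~15, 16, and~20).
The two facts on matrix stability used in the last step are quoted from the literature in~\cite{MR}.
We prove them in the Appendix, where we also recover Theorem~25 of~\cite{MR}.

\paragraph*{Notation.}
Exponentials, logarithms, quotients, and signs of vectors are taken entrywise.
For $x \in \R^n_>$ and $y \in \R^n$, let $x^y = \prod_i x_i^{y_i}$.
For sign vectors, $\sigma \le \sigma'$ means that $\sigma_i = \sigma'_i$ whenever $\sigma_i \neq 0$.
The {\em total closure} $\mathcal{T}^\updownarrow$ of a set $\mathcal{T}$ of sign vectors
consists of all $\sigma$ with $\sigma \le \sigma'$ or $\sigma \ge \sigma'$ for some nonzero $\sigma' \in \mathcal{T}$.
An {\em open orthant} is a set $O = \{ w \mid \sign(w) = \sigma \}$ with $\sigma \neq 0$.
As in~\cite{MR}, it need not have full dimension.
Its closure is $\overline O = \{ z \mid \sign(z) \le \sigma \}$.
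For $Z \subseteq \R^n$, let $\Sigma(Z) = \{ \xi \in \R^n \mid \sign(\xi) \in \sign(Z) \}$.


\section{Generalized mass-action systems} \label{sec:gmas}

The data of a {\em generalized mass-action system} $(G_k,y,\tilde y)$ are
a finite simple digraph $G=(V,E)$, rate constants $k \in \R^E_>$,
and, for each vertex $i$, a stoichiometric complex $y(i) \in \R^n$ and a kinetic-order complex $\tilde y(i) \in \R^n$.
(If no edge leaves $i$, the choice of $\tilde y(i)$ does not affect the dynamics.)
The complexes are the columns of $Y, \tilde Y \in \R^{n \times V}$.
The concentrations $x \in \R^n_>$ evolve according to
\begin{equation} \label{ode}
\frac{\mathrm{d}x}{\mathrm{d}t}
= \sum_{(i \to j) \in E} k_{i \to j} \, x^{\tilde y(i)} \big( y(j)-y(i) \big)
= Y A_k \, x^{\tilde Y} .
\end{equation}
Here, $(x^{\tilde Y})_i = x^{\tilde y(i)}$, and $A_k$ is the Laplacian matrix:
it has the entry $(A_k)_{ji} = k_{i \to j}$ for each edge $i \to j$,
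no other off-diagonal entries, and zero column sums.
A positive {\em CBE} is a point $x^* \in \R^n_>$ with $A_k (x^*)^{\tilde Y} = 0$.

Let $I_E$ be the incidence matrix of $G$, so that $(I_E^\trans u)_{i \to j} = u_j - u_i$.
The {\em stoichiometric} and {\em kinetic-order subspaces} are
$S = \im (Y I_E)$ and $\tilde S = \im (\tilde Y I_E)$.
The right-hand side of~\eqref{ode} lies in $S$, and hence so does the image of its Jacobian matrix $J(x)$.
The sets $(x+S) \cap \R^n_>$ are the {\em stoichiometric classes}.

\subsection{Previous results on matrix stability}

A real square matrix $N$ is {\em stable} if its spectrum lies in the open left half-plane.
It is {\em diagonally stable} if $DN + N^\trans D$ is negative definite for some positive diagonal matrix $D$.
A CBE $x^*$ is {\em linearly stable} (in its stoichiometric class) if the restriction of $J(x^*)$ to $S$ is stable,
and {\em diagonally stable} (for $S = \R^n$) if $J(x^*)$ is.

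Let $M[\alpha|\beta]$ be the minor of $M$ with rows $\alpha$ and columns $\beta$.
We call $M$ a {\em $P$-matrix} if $M[\alpha|\alpha] > 0$ for all $\alpha$,
and {\em sign-symmetric} if $M[\alpha|\beta] \, M[\beta|\alpha] \ge 0$ whenever $|\alpha|=|\beta|$.
The following facts are proved in the Appendix.

\begin{fac}[Carlson~\cite{Carlson}] \label{fac:carlson}
If $M$ is a sign-symmetric $P$-matrix, then $-M$ is stable.
\end{fac}

\begin{fac}[Cross~\cite{Cross}] \label{fac:cross}
If $M \in \R^{2 \times 2}$ is a $P$-matrix, then $-M$ is diagonally stable.
\end{fac}

\subsection{Orders on the vertices}

Let $\Omega$ be the set of all pairs $i \to j$ of vertices that lie in the same connected component of $G$,
and let $I_\Omega$ be its incidence matrix.
For $u \in \R^V$, the sign vector
\[
\tau(u) = \sign(I_\Omega^\trans u) = \big( \sign(u_j - u_i) \big)_{(i \to j) \in \Omega}
\]
records how the entries of $u$ are ordered within components.
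It is zero exactly if $u$ is constant on every component, that is, if $I_E^\trans u = 0$.
In particular, $\tau(\tilde Y^\trans \xi) = 0$ if and only if $\xi \in \tilde S^\perp$.

We call $u, v \in \R^V$ {\em comparable} if
\[
0 \neq \tau(u) \le \tau(v) \quad \text{or} \quad 0 \neq \tau(v) \le \tau(u) .
\]
The sign conditions of~\cite{MR} all have the form
\begin{equation} \label{cond}
\sign \big( (\tilde Y I_\Omega)^\trans (\tilde Z) \big)
\subseteq
\sign \big( (Y I_\Omega)^\trans (Z) \big)^\updownarrow
\end{equation}
for certain sets $\tilde Z, Z \subseteq \R^n$.
By the definition of the total closure, \eqref{cond} gives,
for every $\xi \in \tilde Z \setminus \tilde S^\perp$,
a vector $z \in Z$ such that $Y^\trans z$ and $\tilde Y^\trans \xi$ are comparable.
We use the conditions only in this way.

\subsection{An inequality for the graph Laplacian}

We call $A \in \R^{V \times V}$ {\em balanced} if its row and column sums are zero,
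its off-diagonal entries are nonnegative,
and, for $i \neq j$, we have $A_{ij} + A_{ji} > 0$ exactly if $i$ and $j$ are joined by an edge (in some direction).
Then $A^\trans$ is balanced as well.

\begin{lem} \label{lem:key}
If $A$ is balanced and $u,v$ are comparable, then $u^\trans A \, v < 0$.
\end{lem}

\begin{proof}
Since $u^\trans A \, v = v^\trans A^\trans u$, we may assume $0 \neq \tau(u) \le \tau(v)$.
Within a component $C$, $v_i \le v_j$ then implies $u_i \le u_j$.
By linear interpolation, there is a continuous nondecreasing function $g_C \colon \R \to \R$
with $u_i = g_C(v_i)$ for $i \in C$.
Put
\[
\phi_i = \int_0^{v_i} g_C(t) \, \mathrm{d}t \quad (i \in C),
\qquad
b_{ij} = \phi_j - \phi_i - u_i (v_j - v_i) \quad (i,j \in V) .
\]
For $i,j \in C$, we have the tangent inequality
\[
b_{ij} = \int_{v_i}^{v_j} \big( g_C(t) - g_C(v_i) \big) \, \mathrm{d}t \ge 0 ,
\]
which is strict if $u_i \neq u_j$.
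Apart from $-u_i v_j$, every term of $b_{ij}$ depends on one index only.
As $A$ has zero row and column sums,
\[
- u^\trans A \, v = \sum_{i,j} A_{ij} \, b_{ij} .
\]
All summands are nonnegative, since $b_{ii} = 0$ and $A_{ij} = 0$ for $i,j$ in different components.
Finally, $\tau(u) \neq 0$ means that some edge joins vertices with $u_i \neq u_j$,
and then $A_{ij} b_{ij} + A_{ji} b_{ji} > 0$.
\end{proof}

\subsection{Rewriting the dynamical system}

Let $x^*$ be a positive CBE. The matrix
\begin{equation} \label{A}
A = A_k \diag \big( (x^*)^{\tilde Y} \big)
\end{equation}
inherits its zero column sums and its sign pattern from $A_k$,
and its row sums vanish by the definition of a CBE.
Hence, $A$ is balanced (as also used in~\cite{RSJ,BMR}).
With $\xi = \ln (x/x^*)$, we have
\begin{equation} \label{rewrite}
A_k \, x^{\tilde Y} = A \exp (\tilde Y^\trans \xi)
\quad \text{and therefore} \quad
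J(x^*) = Y A \, \tilde Y^\trans \diag(x^*)^{-1} .
\end{equation}


\section{Main results} \label{sec:main}

Throughout, $(G_k,y,\tilde y)$ is a generalized mass-action system with arbitrary rate constants.
We apply Lemma~\ref{lem:key} first to the vector field and then to its linearization.

\subsection{Non-existence of other steady states}

Let $T = \im (Y I_\Omega)^\trans$ and $\tilde T = \im (\tilde Y I_\Omega)^\trans$.

\begin{thm}[\cite{MR}, Theorem~7] \label{thm:noother}
Let $x^*$ be a positive CBE.
\begin{itemize}
\item[(a)]
If $\sign(\tilde T) \subseteq \sign(T)^\updownarrow$,
then all positive steady states are CBE.
\item[(b)]
If $\sign \big( (\tilde Y I_\Omega)^\trans (\Sigma(S)) \big) \subseteq \sign(T)^\updownarrow$,
then all steady states in the stoichiometric class of $x^*$ are CBE.
\end{itemize}
\end{thm}

\begin{proof}
The hypothesis is~\eqref{cond} with $Z = \R^n$,
where $\tilde Z = \R^n$ in (a) and $\tilde Z = \Sigma(S)$ in (b).
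Let $x$ be a steady state as in the claim, $\xi = \ln(x/x^*)$, and $v = \exp(\tilde Y^\trans \xi)$.
Then $\tau(v) = \tau(\tilde Y^\trans \xi)$, and $Y A \, v = 0$ by~\eqref{rewrite}.
Also, $\xi \in \tilde Z$, since $\sign(\xi) = \sign(x - x^*)$.

If $\xi \notin \tilde S^\perp$, then some $Y^\trans z$ is comparable with $v$,
and Lemma~\ref{lem:key} gives $z^\trans Y A \, v < 0$, a contradiction.
So $\xi \in \tilde S^\perp$, that is, $v$ is constant on components,
and $A_k \, x^{\tilde Y} = A \, v = 0$.
\end{proof}

\subsection{Linear stability of complex-balanced equilibria}

We treat all stoichiometric subspaces at once.
Let $s = \dim S$, and let the columns of $B \in \R^{n \times s}$ be an orthonormal basis of $S$.
In this basis, the restriction of $J(x^*)$ to $S$ is the {\em reduced Jacobian matrix} $B^\trans J(x^*) B$.

\begin{pro}[\cite{MR}, Proposition~19] \label{pro:P}
Assume that
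\begin{itemize}
\item[(i)]
$\sign(S) \cap \sign(\tilde S^\perp) = \{0\}$ and
\item[(ii)]
$\sign \big( (\tilde Y I_\Omega)^\trans (\Sigma(B(O))) \big)
\subseteq
\sign \big( (Y I_\Omega)^\trans (B(\overline O)) \big)^\updownarrow$
for every open orthant $O \subset \R^s$.
\end{itemize}
Then $M = -B^\trans J(x^*) B$ is a $P$-matrix for every positive CBE $x^*$.
\end{pro}

\begin{proof}
Non-real eigenvalues come in conjugate pairs,
so it suffices to show that every real eigenvalue $\mu$ of a principal submatrix of $M$ is positive.
Extend a real eigenvector by zeros to a vector $w \in \R^s$.
Then $w \neq 0$, and $(Mw)_i = \mu \, w_i$ whenever $w_i \neq 0$.
Let $O$ be the open orthant containing $w$.

The vector $\xi = \diag(x^*)^{-1} B w$ has the same signs as $Bw \in S \setminus \{0\}$.
Hence, $\xi \in \Sigma(B(O))$, and $\xi \notin \tilde S^\perp$ by~(i).
By~(ii), there is $z \in \overline O$ such that $u = Y^\trans B z$ and $v = \tilde Y^\trans \xi$ are comparable.
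By Lemma~\ref{lem:key} and~\eqref{rewrite},
\[
0 < - u^\trans A \, v = z^\trans M w = \mu \, z^\trans w ,
\]
where the last step uses that $z_i = 0$ whenever $w_i = 0$.
Since $z^\trans w \ge 0$, we get $\mu > 0$.
\end{proof}

\begin{thm}[\cite{MR}, Theorem~20] \label{thm:S}
Assume (i) and (ii).
For all rate constants, every positive CBE $x^*$ with sign-symmetric $B^\trans J(x^*) B$
is linearly stable in its stoichiometric class.
\end{thm}

\begin{proof}
Apply Fact~\ref{fac:carlson} to the matrix $M$ of Proposition~\ref{pro:P}.
\end{proof}

\begin{thm}[\cite{MR}, Proposition~14, Theorems~15 and~16] \label{thm:full}
Assume $S = \tilde S = \R^n$ and
\begin{equation} \label{full}
\sign \big( (\tilde Y I_\Omega)^\trans (O) \big)
\subseteq
\sign \big( (Y I_\Omega)^\trans (\overline O) \big)^\updownarrow
\quad \text{for every open orthant } O \subset \R^n .
\end{equation}
For all rate constants and every positive CBE $x^*$, the matrix $-J(x^*)$ is a $P$-matrix.
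If $J(x^*)$ is sign-symmetric, then $x^*$ is linearly stable.
If $n=2$, then $x^*$ is diagonally stable.
\end{thm}

\begin{proof}
Take $B = \id$.
Then (i) holds since $\tilde S^\perp = \{0\}$, and (ii) is~\eqref{full} since $\Sigma(O) = O$.
Now use Proposition~\ref{pro:P} and Facts~\ref{fac:carlson} and~\ref{fac:cross}.
\end{proof}

\begin{rem}
As noted in~\cite{MR}, the sign conditions involve the components of $G$, but not its edges.
Lemma~\ref{lem:key} shows why this is enough:
a single edge with $u_i \neq u_j$ makes the inequality strict, and every connected graph on the component has one.
It would not be enough that $u$ and $v$ are non-constant and similarly ordered.
For $1 \rightleftarrows 2 \rightleftarrows 3$ with unit weights,
$u = (0,0,1)^\trans$ and $v = (0,1,1)^\trans$ give $u^\trans A \, v = 0$.
\end{rem}

We close with an example in which the vector $z$ can be written down explicitly.

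\begin{exa}
The generalized Lotka reactions~\cite[Example~18]{MR} have one component with three vertices and
\[
Y = \begin{pmatrix} 0 & 1 & 0 \\ 0 & 0 & 1 \end{pmatrix} ,
\quad
\tilde Y = \begin{pmatrix} \alpha & 1 & 0 \\ 0 & \beta & 1 \end{pmatrix} .
\]
Let $0 < \alpha, \beta < 1$, so that $S = \tilde S = \R^2$.
To verify~\eqref{full}, let $w \in O$ and
$v = \tilde Y^\trans w = (\alpha w_1, \, w_1 + \beta w_2, \, w_2)^\trans$.
Up to an overall sign change, there are three cases.
If $w_1 \le 0 < w_2$, then $v$ is maximal only at vertex~3.
If $w_2 = 0 < w_1$, then $v$ is maximal only at vertex~2.
If $w_1, w_2 > 0$, then $v$ is not maximal at vertex~1.
In each case, the indicator vector $u$ of the maximizing vertices
has the form $u = (0,z_1,z_2)^\trans = Y^\trans z$ with $z \in \overline O$,
and $0 \neq \tau(u) \le \tau(v)$.
By Theorem~\ref{thm:full}, every positive CBE is diagonally stable.
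\hfill $\blacksquare$
\end{exa}


\appendix

\section*{Appendix}

To keep the paper self-contained, we prove Facts~\ref{fac:carlson} and~\ref{fac:cross}.

\section{Sign-symmetric matrices}

Fact~\ref{fac:carlson} is the case $r=n$ of the following statement.
The proof is Carlson's homotopy argument~\cite{Carlson} (see also~\cite{HK}),
merged with the row scaling of~\cite{FF,Ballantine} into one induction.

\begin{pro} \label{pro:sym}
Let $M \in \R^{n \times n}$ be sign-symmetric, with positive leading principal minors up to order $r = \rank M$.
Then $M$ has $r$ eigenvalues with positive real part, counted with multiplicity.
\end{pro}

\begin{proof}
We use induction on $n$; the cases $n=1$ and $r=0$ are clear.
Let $M_t = \diag(1,\ldots,1,t) \, M$.
For $t>0$, this matrix has rank $r$ and satisfies the hypotheses.
Write $\det(\lambda \id - M_t) = \lambda^{n-r} p_t(\lambda)$.
For real $\omega$, we have $|\det(\ii \omega \id - M_t)|^2 = \det(\omega^2 \id + M_t^2)$.
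Expanding into principal minors of $M_t^2$ and using the Cauchy--Binet formula, we get
\[
|p_t(\ii \omega)|^2
= \sum_{|\alpha| = |\beta| \le r} \omega^{2(r-|\alpha|)} \, M_t[\alpha|\beta] \, M_t[\beta|\alpha] > 0 ,
\]
since all terms are nonnegative and the one with $\alpha = \beta = \{1,\ldots,r\}$ is positive.
Thus no root of the monic polynomial $p_t$ meets the imaginary axis for $t \in (0,1]$,
and it suffices to prove the claim for $M_t$ with small $t>0$.

The leading block of $M$ of order $n-1$ has rank $r' = \min(r,n-1)$ and satisfies the hypotheses.
By induction, it has $r'$ eigenvalues with positive real part.
So does $M_0$, and by continuity, $M_t$ has at least $r'$ of them for small~$t$.
If $r<n$, we are done.
If $r=n$, at most one eigenvalue of $M_t$ lies outside the open right half-plane.
Such an eigenvalue would be real and nonpositive, contradicting $\det M_t > 0$.
\end{proof}

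For a positive diagonal matrix $D$, the matrix $MD$ also satisfies the hypotheses.
Its $r$ nonzero eigenvalues are those of its restriction to $\im (MD) = \im M$.
Hence, the restriction of $-MD$ to $\im M$ is stable for every $D$.
This is Theorem~25 of~\cite{MR},
without the further assumption made there that all principal minors of order $r$ are nonnegative.

\section{Matrices of order two}

\begin{proof}[Proof of Fact~\ref{fac:cross}]
Let $M = \left( \begin{smallmatrix} a & b \\ c & d \end{smallmatrix} \right)$ with $a, d, ad-bc > 0$,
and let $D = \diag(1,t)$ with $t>0$.
The matrix $DM + M^\trans D$ has positive diagonal and determinant $4tad - (b+tc)^2$.
If $bc \neq 0$ and $t = |b/c|$, the determinant equals $4t(ad-bc)$ or $4tad$.
If $b=0$, it is positive for small $t$, and if $c=0$, for large $t$.
In each case, $DM + M^\trans D$ is positive definite for some $t$.
\end{proof}

\end{document}
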